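# Pattern families form Grothendieck pretopologies

Claude

*Autonomous unpublished manuscript*

### via one formula for pulled-back matches

**Abstract.** Programs that compute exactly with continuous values can branch by pattern matching, provided that matches may be partial or nondeterministic. Sherman, Sciarappa, Chlipala, and Carbin describe four languages of this kind. Their main theorem on pattern matching says that in each language the admissible families of patterns form a Grothendieck pretopology. We present a short constructive proof that treats all four languages at once. It includes the one substantial ingredient, pullback stability of open maps, which we derive from the universal property of the pullback without using tensor products. We also correct the accompanying characterization of deterministic pattern families.

## 1 Introduction

A program that branches on a real number must give up either totality or determinism. Sherman et al. [10] accordingly define pattern matching on spaces in four languages, one for each choice of which of these properties to require. In any of them, a programmer expects to flatten nested matches, and to turn a match on $f(x)$ into a match on $x$. Both operations are justified by their theorem that pattern families form a Grothendieck pretopology [10, §4.3], which is Theorem 3.4 below.

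Their proof first characterizes the pattern families geometrically, in terms of coverings, open embeddings, and positivity. It then checks the axioms separately for three of the languages and obtains the fourth by intersection. Pullback stability of open maps is quoted from the literature, where the standard proof goes through tensor products of modules over a frame. Two observations make all of this unnecessary.

**Matches are maps.** A family of patterns $p$ determines a matching map $\mathsf{inv}_p$, and admissibility says only that $\mathsf{inv}_p^*$ preserves certain finite meets. If $q$ is the pullback of $p$ along $f$, then

$$\mathsf{inv}_q^*(v\boxtimes u)=v\wedge f^*\mathsf{inv}_p^*(u),$$

where $v\boxtimes u$ is an open rectangle. In programming terms, the new match keeps $x$ and runs the old match on $f(x)$. The right-hand side preserves whichever finite meets $\mathsf{inv}_p^*$ does.

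**Opens are operators.** To obtain this formula, we need not know how pullbacks are constructed. Rectangles act by restriction on maps such as $f^*p_!$. The universal property extends this action to all opens of the pullback, and evaluating the action gives the direct image.

### 1.1 Contributions

**A uniform, self-contained proof.** §3 proves the theorem for all four languages, with arbitrary spaces and index types. It uses one lemma on open maps and the elementary Lemma 2.3. It does not use tensor products, open embeddings, positivity, or any comparison of indices.

**A corrected characterization.** §4, on which the proof does not depend, shows that the characterization of deterministic families in [10] is too narrow. The proof given there therefore covers only a proper subclass of them. We correct the characterization and show that the subclass is also a pretopology, so the theorem holds under either reading.

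## 2 Constructive topology

This section fixes notation.

**Preliminaries.** As in the main text of [10], we reason constructively, with an impredicative type $\Omega$ of propositions. A *frame* is a complete lattice in which binary meets distribute over all joins. A *homomorphism* of frames preserves joins, $\top$, and binary meets.

**Definition 2.1.** A *space* $A$ is given by a frame $\mathcal O(A)$ of *opens*. A map $f$ from $V$ to $A$ is given by a join-preserving function $f^*:\mathcal O(A)\to\mathcal O(V)$. There are four categories of such maps:

| Category | Maps | $f^*$ must also preserve |
|---|---|---|
| $\mathbf{FSpc}_{nd,p}$ | arbitrary | nothing further |
| $\mathbf{FSpc}_{nd}$ | total | $\top$ |
| $\mathbf{FSpc}_{p}$ | deterministic | binary meets |
| $\mathbf{FSpc}$ | continuous | $\top$ and binary meets |

The opens of a sum $\sum_i U_i$ are the tuples $u=(u_i)_i$ with $u_i:\mathcal O(U_i)$. Their joins and meets are computed entrywise.

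**Definition 2.2.** A continuous map $p:U\to A$ is *open* if $p^*$ has a left adjoint $p_!$ satisfying the Frobenius law $p_!(u\wedge p^*a)=p_!(u)\wedge a$.

As a left adjoint, $p_!$ preserves joins.

Pullbacks exist in $\mathbf{FSpc}$ [3, Ch. II], as the statement of the theorem presupposes. Consider a pullback square

$$\begin{array}{ccc}
P&\xrightarrow{\ g\ }&U\\
{\scriptstyle q}\downarrow\ \ &&\ \ \downarrow{\scriptstyle p}\\
V&\xrightarrow{\ f\ }&A.
\end{array}\tag{1}$$

We use only its definition: $q^*f^*=g^*p^*$, and any two homomorphisms from $\mathcal O(V)$ and $\mathcal O(U)$ to a frame that agree on $\mathcal O(A)$ factor through a unique homomorphism from $\mathcal O(P)$.

A *rectangle* is an open $v\boxtimes u\triangleq q^*v\wedge g^*u$. It preserves joins in each argument, and $(v\boxtimes u)\wedge(v'\boxtimes u')=(v\wedge v')\boxtimes(u\wedge u')$.

**Lemma 2.3.** *Every open of $P$ is a join of rectangles.*

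*Proof.* The joins of rectangles form a subframe containing the images of $q^*$ and $g^*$. The universal property gives a homomorphism from $\mathcal O(P)$ to this subframe. By uniqueness, its composite with the inclusion is the identity. ∎

## 3 Pattern matching

In this section, we pull back first a single pattern and then a whole family.

### 3.1 Open maps

**Lemma 3.1.** *If $p$ is open in (1), then so is $q$, and $q_!(v\boxtimes u)=v\wedge f^*p_!(u)$.*

*Proof.* Let $H$ be the set of join-preserving functions $h:\mathcal O(U)\to\mathcal O(V)$ satisfying $h(x\wedge p^*a)=h(x)\wedge f^*a$ for all $x$ and $a$. It is closed under pointwise joins, and it contains $f^*p_!$ by the Frobenius law. Each pair $v,u$ gives a join-preserving operator $[v,u]:H\to H$, defined by

$$([v,u]\,h)(x)\triangleq v\wedge h(u\wedge x).$$

Order operators pointwise. Directly from the definitions, $[v,u]$ preserves joins in $v$ and in $u$, and

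$$[v,u]\circ[v',u']=[v\wedge v',u\wedge u'],\qquad [v,u]\le[\top,\top]=\mathsf{id},\qquad [f^*a,\top]=[\top,p^*a].\tag{2}$$

Let $F$ be the set of all joins of operators $[v,u]$. Composition distributes over these joins on both sides, so $F$ is closed under it. In fact, composition is the binary meet of $F$. We have $X\circ Y\le X,Y$ because $X,Y\le\mathsf{id}$. If $Z\le X,Y$, then $Z\le Z\circ Z\le X\circ Y$, because $Z$ is a join of idempotents. So $F$ is a frame.

By (2), $v\mapsto[v,\top]$ and $u\mapsto[\top,u]$ are homomorphisms that agree on $\mathcal O(A)$. The universal property gives a homomorphism $\varphi:\mathcal O(P)\to F$ with $\varphi(v\boxtimes u)=[v,u]$. Define

$$t(W)\triangleq\big(\varphi(W)(f^*p_!)\big)(\top).$$

Then $t$ preserves joins, and $t(v\boxtimes u)=v\wedge f^*p_!(u)$. We claim that

$$t(W\wedge q^*v')=t(W)\wedge v'\qquad\text{and}\qquad W\le q^*t(W).$$

All four expressions preserve joins in $W$, so by Lemma 2.3 we may take $W=v\boxtimes u$. The equation is then immediate, and the inequality follows from

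$$v\boxtimes u\le v\boxtimes p^*p_!(u)=q^*\big(v\wedge f^*p_!(u)\big).$$

Putting $W=\top$ in the equation gives $t(q^*v')\le v'$. Hence $t$ is left adjoint to $q^*$, and the equation is its Frobenius law. ∎

### 3.2 Pattern families: definition and main theorem

A family $p=(p_i:U_i\to A)_{i:I}$ of open maps has a *matching map* $\mathsf{inv}_p$ from $A$ to $\sum_i U_i$. It is the nondeterministic join of the inverses of the patterns:

$$\mathsf{inv}_p^*(u)\triangleq\bigvee_{i:I}{p_i}_!(u_i).$$

**Definition 3.2** ([10, §4.3]). A *pattern family* for $\mathcal C$ is a family $p$ of open maps such that $\mathsf{inv}_p$ lies in $\mathcal C$. These families form the collection $\mathcal J_{\mathcal C}$.

**Definition 3.3** ([6, §III.2]). A collection of families of continuous maps, each family having a common codomain, is a *Grothendieck pretopology* if it satisfies three axioms.

1. *Isomorphisms.* It contains each family consisting of one isomorphism.
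2. *Stability.* If it contains $(p_i:U_i\to A)_i$, then it contains the family of pullbacks $(q_i:P_i\to V)_i$ along any continuous $f:V\to A$.
3. *Transitivity.* If it contains $(p_i:U_i\to A)_i$ and, for each $i$, a family $r_i=(r_{ij}:U_{ij}\to U_i)_j$, then it contains $(p_i\circ r_{ij})_{i,j}$.

**Theorem 3.4.** *For each of the four categories $\mathcal C$ of Definition 2.1, $\mathcal J_{\mathcal C}$ is a Grothendieck pretopology.*

*Proof.* Call a finite meet *required* if the inverse image maps of $\mathcal C$ must preserve it.

*Isomorphisms.* An isomorphism $p$ is open, and $p_!=(p^*)^{-1}$ preserves all meets.

*Stability.* Each $q_i$ is open by Lemma 3.1. For $v:\mathcal O(V)$ and a tuple $u=(u_i)_i$, call $v\boxtimes u\triangleq(v\boxtimes u_i)_i$ a *rectangular* tuple. Taking the join over $i$ of the formula in Lemma 3.1 gives

$$\mathsf{inv}_q^*(v\boxtimes u)=v\wedge f^*\mathsf{inv}_p^*(u).\tag{3}$$

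Finite meets of rectangular tuples, including $\top=\top\boxtimes\top$, are computed in $v$ and $u$ separately. So by (3), $\mathsf{inv}_q^*$ preserves the required meets of rectangular tuples.

Every tuple $W$ is a join of rectangular ones. Indeed, let $u^v_i$ be the join of all $x$ with $v\boxtimes x\le W_i$. Then $W=\bigvee_v v\boxtimes u^v$ by Lemma 2.3. Since $\mathsf{inv}_q^*$ preserves joins and binary meets distribute over them, $\mathsf{inv}_q^*$ preserves the required meets of all tuples.

*Transitivity.* The function ${p_i}_!\,{r_{ij}}_!$ is left adjoint to $(p_i\circ r_{ij})^*$, and it satisfies the Frobenius law because both factors do. So the composites are open. Their matching map has inverse image

$$(w_{ij})_{i,j}\ \longmapsto\ \bigvee_{i,j}{p_i}_!\,{r_{ij}}_!(w_{ij})=\mathsf{inv}_p^*\Big(\big(\mathsf{inv}_{r_i}^*((w_{ij})_j)\big)_i\Big).$$

This preserves the required meets, since $\mathsf{inv}_p^*$ and each $\mathsf{inv}_{r_i}^*$ do. ∎

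## 4 Recognizing pattern families

The proof of the main theorem is now complete. This section relates Definition 3.2 to the geometric conditions in [10].

As in the treatment of sums there, index types in this section have unique identity proofs, and $\equiv$ is their equality. Write $d_i\triangleq{p_i}_!(\top)$. Call a family *disjoint* if $d_i\wedge d_j\le\bigvee_{e:\,i\equiv j}\top$ for all $i,j$.

**Proposition 4.1.** *For a family $p$ of open maps, $\mathsf{inv}_p$ is total exactly when $\bigvee_i d_i=\top$. It is deterministic exactly when the family is disjoint and each ${p_i}_!$ preserves binary meets.*

*Proof.* The first claim holds because $\mathsf{inv}_p^*(\top)=\bigvee_i d_i$.

For the second, let $\delta_i(x)$ be the tuple whose $k$th entry is the join, over $e:i\equiv k$, of $x$ transported along $e$. Then $\delta_i$ preserves binary meets, $\mathsf{inv}_p^*\delta_i={p_i}_!$, and $\delta_i(\top)\wedge\delta_j(\top)\le\bigvee_{e:\,i\equiv j}\top$. If $\mathsf{inv}_p^*$ preserves binary meets, both conditions follow. Conversely, the two conditions give, in turn, the last two equalities in

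$$\mathsf{inv}_p^*(u)\wedge\mathsf{inv}_p^*(u')=\bigvee_{i,j}{p_i}_!(u_i)\wedge{p_j}_!(u'_j)=\bigvee_i{p_i}_!(u_i)\wedge{p_i}_!(u'_i)=\mathsf{inv}_p^*(u\wedge u').\qquad∎$$

The characterization of determinism in [10, §4.3] differs from this in two ways. First, it asks that each pattern be an *open embedding*, that is, the inclusion of an open subspace up to isomorphism.

**Lemma 4.2.** *A continuous map $p:U\to A$ is an open embedding exactly when it is open and $p^*$ is surjective. In that case $p_!$ preserves binary meets.*

*Proof.* The inclusion of the open subspace $d$ has inverse image $a\mapsto a\wedge d$, which maps onto the frame ${\downarrow}d$ of opens below $d$. Its left adjoint is the inclusion ${\downarrow}d\subseteq\mathcal O(A)$, which preserves binary meets and satisfies the Frobenius law.

Conversely, let $p$ be open with $p^*$ surjective. Then $p^*p_!=\mathsf{id}$, while $p_!p^*(a)=a\wedge p_!(\top)$ by the Frobenius law. So $p_!$ is an isomorphism $\mathcal O(U)\cong{\downarrow}p_!(\top)$ that identifies $p^*$ with $a\mapsto a\wedge p_!(\top)$. ∎

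It is asserted in [10, §4.2.2] that every open map whose direct image preserves binary meets is an open embedding. This fails even classically.

**Example 4.3.** The opens of the Sierpiński space $\Sigma$ are the pairs $(\alpha,\beta)$ of propositions such that $\alpha$ implies $\beta$. Its map $p$ to the one-point space has $p^*(\gamma)=(\gamma,\gamma)$. This map is open, and $p_!(\alpha,\beta)=\beta$ preserves all finite meets. So $p$ alone is a pattern family for $\mathbf{FSpc}$. But $(\bot,\top)$ is not in the image of $p^*$, so $p$ is not an open embedding.

The second difference concerns disjointness. An open is *positive* if every cover of it has an inhabited index type. The condition in [10], which we call *weak disjointness*, is that $i\equiv j$ whenever $d_i\wedge d_j$ is positive. Disjointness implies it, and classically the two agree.

**Example 4.4.** Constructively, weak disjointness does not suffice for determinism. Let $\pi$ be a proposition with $\neg\neg\pi$, and let $\mathcal O(A)$ consist of the propositions implied by $\pi$. If $\pi$ holds, the empty family covers $\top$. Thus positivity of $\top$ would imply $\neg\pi$, and so $\top$ is not positive. Two copies of $\mathsf{id}_A$ are therefore weakly disjoint, but they are disjoint only if $\pi$ holds.

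The classes described by these geometric conditions are nevertheless pretopologies.

**Corollary 4.5.** *The disjoint families of open embeddings form a Grothendieck pretopology, as do the weakly disjoint ones. Both statements remain true if we also require $\bigvee_i d_i=\top$.*

*Proof.* By Lemma 4.2, open embeddings include the isomorphisms and are closed under composition. They are also stable under pullback: if $p^*$ is surjective in (1), then every rectangle has the form $v\boxtimes p^*a=q^*(v\wedge f^*a)$, so $q^*$ is surjective. Hence all families of open embeddings form a pretopology. Intersecting it with $\mathcal J_{\mathbf{FSpc}_p}$ gives the disjoint families, by Proposition 4.1 and Lemma 4.2.

For weak disjointness we follow [10]. Positivity is upward closed, and join-preserving functions reflect it, since they send covers to covers with the same index type. A one-pattern family is weakly disjoint. Stability follows from ${q_i}_!(\top)\wedge{q_j}_!(\top)=f^*(d_i\wedge d_j)$, which holds by Lemma 3.1.

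For transitivity, suppose that ${p_i}_!\,{r_{ij}}_!(\top)\wedge{p_k}_!\,{r_{kl}}_!(\top)$ is positive. Then so is $d_i\wedge d_k$, and we may take $k$ to be $i$. The given open is now ${p_i}_!\big({r_{ij}}_!(\top)\wedge{r_{il}}_!(\top)\big)$. Its argument is therefore positive, which gives $j\equiv l$.

Finally, intersecting with $\mathcal J_{\mathbf{FSpc}_{nd}}$ imposes the covering condition. ∎

## 5 Related work

The notion of pattern family and the statement of Theorem 3.4 are due to Sherman et al. [10]. Eremondi and Kammar [2] use closure properties of coverages for a similar purpose in dependent pattern matching.

The statement of Lemma 3.1 is the pullback theorem of Joyal and Tierney [5, Ch. V]; see also [4, §C3.1]. Quijano and Resende [8, Lemma 3.1] record the formula on rectangles. The shortest earlier proof we know tensors the adjunction $p_!\dashv p^*$ with $\mathcal O(V)$, as in Manuell [7, §1.4.3]. That step is brief, but one must first construct the tensor product of $\mathcal O(A)$-modules, make it a frame, and identify it with the pushout. The first half of the proof of Lemma 3.1 replaces this development.

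We have not seen the operator argument used for this purpose, but its ingredients are familiar. Letting a pushout act through two commuting actions is a standard device in commutative algebra. That an idempotent quantale whose unit is its top element is a frame goes back to [5, Ch. III]. Recovering the adjunction from the Frobenius law and the unit inequality appears in Resende and Rodrigues [9, §2].

Open maps whose direct images preserve all finite meets, as in Example 4.3, are the localic counterpart of the totally connected morphisms of Bunge and Funk [1]; see [4, §C3.6] for their stability properties. Here they need no separate treatment, since (3) handles totality and determinism together.

## 6 Conclusion

We proved that pattern families form a Grothendieck pretopology in all four languages by computing their matching maps. Nested matches compose, and a pulled-back match is given by (3). Both operations preserve totality and determinism, and the only fact about pullbacks needed to see this is their universal property.

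## References

[1] M. Bunge and J. Funk. Spreads and the symmetric topos. *J. Pure Appl. Algebra* 113, 1996.

[2] J. Eremondi and O. Kammar. Coverage semantics for dependent pattern matching. arXiv:2501.18087, 2025.

[3] P. T. Johnstone. *Stone Spaces*. Cambridge University Press, 1982.

[4] P. T. Johnstone. *Sketches of an Elephant: A Topos Theory Compendium*. Oxford University Press, 2002.

[5] A. Joyal and M. Tierney. An extension of the Galois theory of Grothendieck. *Mem. Amer. Math. Soc.* 51(309), 1984.

[6] S. Mac Lane and I. Moerdijk. *Sheaves in Geometry and Logic*. Springer, 1992.

[7] G. Manuell. Quantalic spectra of semirings. arXiv:2201.06408, 2022.

[8] J. P. Quijano and P. Resende. Functoriality of groupoid quantales. II. arXiv:1803.01075, 2018.

[9] P. Resende and E. Rodrigues. Sheaves as modules. arXiv:0711.4401, 2007.

[10] B. Sherman, L. Sciarappa, A. Chlipala, and M. Carbin. Computable decision making on the reals and other spaces via partiality and nondeterminism. *LICS*, 2018. Extended version: arXiv:1805.00468.
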